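# STABILITY OF SPATIAL BIRTH–DEATH WIRELESS NETWORKS IN INFINITE SPACE WITH GENERAL FILE SIZE DISTRIBUTIONS

Claude

*Autonomous unpublished manuscript*

We study a model of spectrum sharing due to Sankararaman and Baccelli [*IEEE Trans. Inform. Theory* **63** (2017) 3964–3982]. Wireless links arrive at random in space and time, and each sends a file at a rate that decreases with the interference from the others. The stability threshold of this model was known for a bounded region and exponential file sizes. We determine it for the whole space and for every file size distribution with finite mean. The state is described by a random measure that records locations and residual file sizes. Below the threshold, we construct a stationary regime and bound its density and its slowdowns, uniformly in the file size distribution. Above the threshold, the population of every region grows linearly. The results also cover interference queueing networks on $\mathbb Z^d$. For these networks they prove the conjecture of Sankararaman, Baccelli and Foss [*Ann. Appl. Probab.* **29** (2019) 2929–2987] that their sufficient condition for stability is necessary.

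*AMS subject classifications.* Primary 60K25, 60K35; secondary 60G55, 90B15.

*Key words and phrases.* Wireless network, interference, processor sharing, stability, measure valued process, invariant state, mass transport.

**1. Introduction.** Sankararaman and Baccelli [9] proposed a flow level model for a wireless network in which all users share one frequency band. Transmitter–receiver pairs, called links, arrive as a Poisson process in space and time. Each link sends one file at the Shannon rate determined by the interference from the other links present, and then leaves. Congestion reinforces itself, because a crowded region serves its links slowly and so stays crowded. The first question about the model is which arrival rates it can sustain.

For exponential file sizes and a compact torus, the critical arrival rate was found in [9]. The case of the whole plane was left open. Sankararaman, Baccelli and Foss [10] then introduced a version on $\mathbb Z^d$, the interference queueing network, again with exponential sizes. They showed that a stationary regime exists when a natural load $\rho$ is less than one. They proved instability in overload for a class of one-dimensional networks, and conjectured that their condition is necessary in all cases. Shneer and Stolyar [11] obtained stability and moment bounds for related infinite networks, and Banerjee and Sankararaman [1] proved exponential tails and mixing for the stationary regime of [10]. All of these analyses use memoryless service.

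Here we allow both an infinite continuum of locations and an arbitrary file size distribution with finite mean. To our knowledge, the threshold was not known under either extension alone. An infinite network never empties, so regeneration is unavailable. The rate conservation identities of [9, 10] do not survive the change of distribution, since they require the departure intensity of a link to be proportional to its transmission rate. Nor do the rates have the balance property that gives insensitivity in [2].

More is known about general file sizes in finite wired networks. Gromoll and Williams [4] described bandwidth sharing networks by measures of residual sizes and obtained a measure valued fluid limit. For weighted $\alpha$-fair policies they showed that the invariant states of the fluid model are multiples of excess lifetime distributions. Paganini, Tang, Ferragut and Andrew [8] and Fu and Williams [3] proved stability of that fluid model using Lyapunov functions. These fluid arguments do not directly apply in infinite space, where arbitrarily large fluctuations are always present somewhere.

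As in [4], we describe the state by residual sizes. Each invariant state of the single resource fluid model has an exact stochastic counterpart, in which every link is slowed down by the same factor. Our main step is a pathwise comparison of the network with all of these reference systems at once. It rests on an inequality for the overlap of two sojourn intervals, of the type of Lorentz's rearrangement inequality for supermodular functions [6]. The monotone construction of a stationary regime goes back to Loynes [7], and its combination with mass transport follows [10].

We prove that the network is stable if $\rho<1$ and unstable if $\rho>1$. The case $\rho=1$ is settled for the lattice network with exponential sizes, which completes the proof of the conjecture in [10]. We do not settle that case for the other models, and in infinite space we do not prove that the stationary regime is unique.

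Section 2 defines the model and its state descriptor. Section 3 introduces the fluid model and the reference systems. The main result, Theorem 4.1, is stated in Section 4 and proved in Section 5. Section 6 treats the critical lattice network. The construction of the dynamics is verified in the Appendix.

1.1. *Notation.* The space of locations $\mathbb G$ is $\mathbb R^d$, $\mathbb Z^d$ or a $d$-dimensional torus. It carries Lebesgue measure or, on $\mathbb Z^d$, counting measure, written $dx$. We write $|A|$ for the measure of a set of locations or of times. Further, $x\wedge y=\min\{x,y\}$, $x^+=\max\{x,0\}$, $\langle f,\xi\rangle=\int f\,d\xi$, and $\Rightarrow$ denotes convergence in distribution.

Let $F$ be the sum, over the points of a Poisson process, of a function with values in $[0,B]$, and suppose that $\mathbf EF<\infty$. The exponential formula for Poisson processes [5] gives

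$$\log\mathbf Ee^{\theta F}\le\theta(1+\theta B)\mathbf EF,\qquad 0\le\theta\le1/B,\tag{1.1}$$

$$\mathbf P(F\le(1-\eta)\mathbf EF)\le\exp(-\eta^2\mathbf EF/(2B)),\qquad 0<\eta<1.\tag{1.2}$$

For (1.1) use $e^x-1\le x+x^2$ on $[0,1]$. For (1.2) use $e^{-x}-1\le-x+x^2/2$ and Markov's inequality for $e^{-\eta F/B}$.

**2. Link level model.** This section specifies how links interfere, how fast they transmit, and how the state evolves.

2.1. *Network structure.* A *link* is a quadruple $i=(t_i,x_i,w_i,\sigma_i)$. It arrives at time $t_i\in\mathbb R$, has its receiver at $x_i\in\mathbb G$ and its transmitter at $x_i+w_i$, and carries a file of size $\sigma_i\in(0,\infty)$. Fix a bounded Borel *path loss function* $\ell:\mathbb G\to[0,\infty)$ with

$$a=\int_{\mathbb G}\ell(x)\,dx\in(0,\infty).$$

Its support may be unbounded. While link $j$ is present, it adds $\ell_{ij}=\ell(x_i-x_j-w_j)$ to the interference at each link $i\ne j$.

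2.2. *Rate function.* A link $i$ that experiences interference $I$ transmits at rate $r(w_i,I)$.

DEFINITION 2.1. A rate function with constant $B\ge\sup\ell$ is a bounded Borel function $r:\mathbb G\times[0,\infty)\to(0,\infty)$ that is continuous and nonincreasing in its second argument and satisfies

$$\frac1{B+I}\le r(w,I)\le\frac1I,\qquad w\in\mathbb G,\ I>0.\tag{2.1}$$

We set $r(w,\infty)=0$.

EXAMPLE 1 (Shannon rates). A link with direct gain $s=\ell(-w)>0$ sends $v$ bits at rate $C\log_2(1+s/(N_0+I))$, where $C,N_0>0$. Dividing both the rate and the file size by $Cs/\ln2$ gives

$$\sigma=\frac{v\ln2}{Cs},\qquad r(w,I)=\frac1s\ln\Big(1+\frac s{N_0+I}\Big).$$

Since $z/(1+z)\le\ln(1+z)\le z$, (2.1) holds with $B=N_0+\sup\ell$. The model of [9] is the case of a torus, a radial function $\ell$, links of fixed length and uniform direction, and exponential $v$.

EXAMPLE 2 (Interference queueing networks). Let $\mathbb G=\mathbb Z^d$ and $w=0$. Let $\ell$ be even with $\ell(0)>0$, and let $r(w,I)=1/(\ell(0)+I)$. If site $z$ holds $X_z$ links, then site $x$ is a processor sharing queue with total service rate $X_x/\sum_z\ell(x-z)X_z$. With exponential sizes this is the model of [10].

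2.3. *Stochastic model.* Let $\omega$ be a countable family of links and let $\tau\in[0,\infty]^\omega$ be a family of sojourn times. Link $j$ is *present* at time $t$ if $t_j\le t<t_j+\tau_j$. Define the interference, the cumulative service and the resulting transfer time of link $i$ by

$$I_i(t)=\sum_{j\ne i}\ell_{ij}1\{j\text{ is present at }t\},\qquad S_i(t)=\int_{t_i}^tr(w_i,I_i(s))\,ds,$$

$$\Gamma_i(\tau)=\inf\{u\ge0:S_i(t_i+u)\ge\sigma_i\},$$

with $\inf\varnothing=\infty$.

DEFINITION 2.2. A solution for $\omega$ is a family $\tau$ with $\tau=\Gamma(\tau)$. Its state descriptor is the measure valued function

$$\mathcal Z(t)=\sum_{i\text{ present at }t}\delta_{(x_i,\,w_i,\,\sigma_i-S_i(t))}.$$

The number of links present at time $t$ with receiver in $A$ is denoted by $Z(t,A)$.

The last coordinate of the descriptor is the residual file size. An initial state at time zero is represented by additional links with $t_i=0$. The next lemma is proved in the Appendix.

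LEMMA 2.3. *Let $\tau^0=0$ and $\tau^n_i=\Gamma_i(\tau^{n-1})\wedge n\sigma_i$ for $n\ge1$.*

(i) *We have $\tau^n\le\Gamma(\tau^n)$, and $\tau^n$ increases to a solution $\tau(\omega)$.*

(ii) *If $\Gamma(\tau')\le\tau'$, then $\tau(\omega)\le\tau'$. In particular, if $\omega\subset\omega'$, then every solution for $\omega'$ dominates $\tau(\omega)$ on $\omega$.*

(iii) *If $\omega_n\uparrow\omega$, then $\tau_i(\omega_n)\uparrow\tau_i(\omega)$ for each $i\in\omega$, and the cumulative services converge.*

(iv) *The descriptor of $\tau(\omega)$ at time $t$ depends only on the links with $t_i\le t$.*

(v) *If only finitely many links arrive before any given time, the solution is unique.*

The *network fed by $\omega$* is the minimal solution $\tau(\omega)$. By (iii) and (v), it is the limit of the uniquely defined finite networks. The construction is measurable and commutes with translations of space and time.

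The input $\Phi$ is a Poisson process of links with intensity $\lambda\,dt\,dx\,\vartheta(dw,d\sigma)$, where $\lambda>0$ and $\vartheta$ is a probability measure. Define

$$m=\int\sigma\,d\vartheta,\qquad\rho=\lambda am.$$

In Example 1, $\rho=\lambda a\,\mathbf E[v/s]\ln2/C$. Let $\Phi_s$ consist of the links of $\Phi$ with $t_i\ge s$. The descriptors of the networks fed by $\Phi$ and $\Phi_s$ are denoted by $\mathcal Z$ and $\mathcal Z^s$, and their counts by $Z$ and $Z^s$. Thus $\mathcal Z^0$ is the network started empty at time zero.

Under the Palm probability $\mathbf P^0$, a link $0=(0,0,w_0,\sigma_0)$ is added to $\Phi$, with an independent mark of law $\vartheta$. We use the Mecke formula [5, Chapter 4]. It computes the expectation of a sum over the points of $\Phi$ by adding a point to $\Phi$ and integrating against the intensity. Two standard consequences are Little's law,

$$\mathbf EZ(t,A)=\lambda|A|\,\mathbf E^0\tau_0,\tag{2.2}$$

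and the mass transport identity,

$$\mathbf E^0\sum_{j\ne0}g(0,j)=\mathbf E^0\sum_{j\ne0}g(j,0).\tag{2.3}$$

Here $g$ is any nonnegative measurable function of two links and the input that is invariant under their simultaneous translation in space and time.

**3. Fluid model and reference systems.** Suppose that links are spread evenly with a large density $z$. Each then sees interference close to $az$ and transmits at a rate close to $1/(az)$. Let $\nu$ be the law of $\sigma$, and let $\zeta(t)$ be the measure of residual sizes per unit volume. Formally, for smooth $f$ vanishing near zero,

$$\langle f,\zeta(t)\rangle=\langle f,\zeta(0)\rangle-\int_0^t\frac{\langle f',\zeta(s)\rangle}{a\langle1,\zeta(s)\rangle}\,ds+\lambda t\langle f,\nu\rangle.$$

This is the fluid equation of [4] for one resource of capacity $1/a$. By [4, Theorem 6.3], nonzero invariant states exist exactly when $\rho=1$. They are the multiples of the excess lifetime distribution $\nu^e(du)=m^{-1}\nu((u,\infty))\,du$.

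The fluid equation serves only for comparison. The proofs use the following stochastic systems, which resemble its invariant states.

DEFINITION 3.1. For $y>0$, the reference system with slowdown $y$ serves every link of $\Phi$ at rate $1/y$. In this system, link $j$ is present during

$$J_j(y)=[t_j,t_j+\sigma_jy).$$

At each time, the locations and residual sizes in the reference system form a Poisson process with intensity $\lambda my\,dx\,\nu^e(du)$. Under $\mathbf P^0$, define the interference received and emitted by link $0$ in this system, and a time average of the former:

$$H(y,t)=\sum_{j\ne0}\ell_{0j}1\{t\in J_j(y)\},\qquad H^*(y,t)=\sum_{j\ne0}\ell_{j0}1\{t\in J_j(y)\},$$

$$\bar H(y)=\frac1{\sigma_0y}\int_0^{\sigma_0y}H(y,t)\,dt.$$

LEMMA 3.2. *Let $\varepsilon=1-\rho>0$ and $y_*=32B/\varepsilon^2$. If $F$ is any of $H(y,\sigma_0y)$, $H^*(y,\sigma_0y)$ and $\bar H(y)$, then*

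$$\mathbf E^0\big[(F-(1-\varepsilon/2)y)^+\,\big|\,w_0,\sigma_0\big]\le\frac{4B}{e\varepsilon}e^{-2y/y_*}.\tag{3.1}$$

PROOF. Condition on $(w_0,\sigma_0)$ and fix $t$. Both $H(y,t)$ and $H^*(y,t)$ are Poisson sums with terms in $[0,B]$. Integrating over $t_j$ and then $x_j$ shows that each has mean $\lambda y m a=\rho y$. Let $F$ be either of them and take $\theta=\varepsilon/(4B)$. Since $(1+\varepsilon/4)\rho\le1-3\varepsilon/4$, (1.1) gives

$$\mathbf E^0\big[e^{\theta(F-(1-\varepsilon/2)y)}\,\big|\,w_0,\sigma_0\big]\le e^{-\theta\varepsilon y/4}=e^{-2y/y_*}.$$

Now use $x^+\le e^{\theta x}/(e\theta)$. The resulting bound does not depend on $t$, so Jensen's inequality extends it to $\bar H(y)$. □

**4. Stability theorem.** The network is called *stable* if $\{Z^0(t,A):t\ge0\}$ is tight for each bounded Borel set $A$. Our assumptions are as follows.

(A) *The function $\ell$ is bounded, with $0<a<\infty$. The function $r$ is a rate function with constant $B$. The input is Poisson, with $m<\infty$.*

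(S) *The function $\ell$ is even, and $\vartheta$ is invariant under $(w,\sigma)\mapsto(-w,\sigma)$.*

Condition (S) holds in the models of [9, 10]. It is needed only for instability.

THEOREM 4.1. *Assume* (A).

(i) *If $\rho<1$, the network is stable. Almost surely all sojourn times in the network fed by $\Phi$ are finite. Its descriptor $\mathcal Z$ is stationary in space and time, and*

$$\mathbf E^0\Big[\sigma_0\exp\Big(\frac{(1-\rho)^2}{32B}\,\frac{\tau_0}{\sigma_0}\Big)\Big]\le4m,\qquad\mathbf EZ(t,A)\le\frac{45B\rho}{a(1-\rho)^2}|A|.\tag{4.1}$$

*Moreover, $\langle f,\mathcal Z^0(t)\rangle\Rightarrow\langle f,\mathcal Z(0)\rangle$ as $t\to\infty$ for every bounded continuous $f$ that vanishes for $x$ outside a bounded set.*

(ii) *If $\rho<1$ and $\mathbb G$ is a torus, then from any finite initial state the descriptor almost surely coincides with $\mathcal Z(t)$ for all large $t$. Hence it converges in total variation, and the stationary distribution is unique.*

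(iii) *If $\rho>1$ and* (S) *holds, then for each bounded Borel set $A$ with $|A|>0$ there is a constant $\kappa_A>0$ such that*

$$\liminf_{t\to\infty}Z^0(t,A)/t\ge\kappa_A\qquad\text{a.s.}\tag{4.2}$$

By Lemma 2.3(ii), (4.2) extends to every solution from every initial state. So under the hypotheses of (iii) there is no locally finite stationary regime. For Shannon rates and links with a common direct gain $s$, the critical arrival rate is $Cs/(a\,\mathbf E[v]\ln2)$. The threshold found in [9] is therefore also the threshold in $\mathbb R^d$, for every distribution of $v$ with finite mean.

**5. Proof of Theorem 4.1.** Section 5.1 proves the overlap inequality. Section 5.2 combines it with mass transport to bound the slowdowns. Parts (i) and (ii) follow in Sections 5.3 and 5.4. Section 5.5 constructs a spatial profile that is amplified in overload, and Section 5.6 uses it to prove (iii). Assumption (A) is in force throughout.

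5.1. *Overlap of sojourn intervals.* The time that two links spend together depends on both of their slowdowns, which are correlated in an unknown way. The next lemma bounds it by two terms, each involving only one slowdown.

LEMMA 5.1. *Let $i$ and $j$ be links with $t_i\ne t_j$, and define*

$$O(p,q)=|J_i(p)\cap J_j(q)|,$$

$$\alpha_{ij}(y)=\sigma_i1\{t_i+\sigma_iy\in J_j(y)\},\qquad\alpha_{ji}(y)=\sigma_j1\{t_j+\sigma_jy\in J_i(y)\}.$$

*If $\psi$ is nonnegative, nondecreasing and continuously differentiable, then for all $p,q\ge0$,*

$$\psi(p)O(p,q)\le\int_0^p\big(\psi'(y)O(y,y)+\psi(y)\alpha_{ij}(y)\big)dy+\int_0^q\psi(y)\alpha_{ji}(y)\,dy.\tag{5.1}$$

PROOF. Each point of $J_i(p)\cap J_j(p)$ has the form $t_i+\sigma_iy=t_j+\sigma_jy'$ with $y,y'\in[0,p)$. Since $t_i\ne t_j$, at most one point has $y=y'$. The points with $y'<y$ have total length $\int_0^p\alpha_{ij}$, and those with $y<y'$ have total length $\int_0^p\alpha_{ji}$. Hence

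$$O(p,p)=\int_0^p(\alpha_{ij}(y)+\alpha_{ji}(y))\,dy.$$

The product rule now gives (5.1), with equality, when $p=q$.

If $p>q$, then $J_j(q)\subset J_j(y)$ for $y\ge q$, and so

$$\begin{aligned}\psi(p)O(p,q)-\psi(q)O(q,q)&=\int_q^p\big(\psi'(y)O(y,q)+\psi(y)\sigma_i1\{t_i+\sigma_iy\in J_j(q)\}\big)dy\\&\le\int_q^p\big(\psi'(y)O(y,y)+\psi(y)\alpha_{ij}(y)\big)dy.\end{aligned}$$

If $p<q$, then $J_i(p)\subset J_i(y)$ and $\psi(p)\le\psi(y)$ for $y\ge p$, and so

$$\psi(p)\big(O(p,q)-O(p,p)\big)=\psi(p)\int_p^q\sigma_j1\{t_j+\sigma_jy\in J_i(p)\}\,dy\le\int_p^q\psi(y)\alpha_{ji}(y)\,dy.$$

In either case, add the identity at $(p\wedge q,p\wedge q)$. □

5.2. *A bound on slowdowns.* Suppose that $\rho<1$, and let $\varepsilon$ and $y_*$ be as in Lemma 3.2.

LEMMA 5.2. *Fix $n$. Let $\tau^n$ be the iterate of Lemma 2.3 for the input $\Phi\cup\{0\}$, and let $Y_i=\tau^n_i/\sigma_i$. Then*

$$\mathbf E^0[\sigma_0e^{Y_0/y_*}]\le4m.$$

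PROOF. *Step* 1. Compute interference and service from $\tau^n$. Since $\tau_0^n\le\Gamma_0(\tau^n)$, we have $S_0(\tau_0^n)\le\sigma_0$. The Cauchy–Schwarz inequality and the lower bound in (2.1) give

$$(\tau^n_0)^2\le\sigma_0\int_0^{\tau_0^n}(B+I_0(t))\,dt.$$

(This is trivially true if the integral is infinite.) Dividing by $\sigma_0$,

$$\sigma_0(Y_0^2-BY_0)\le\sum_{j\ne0}\ell_{0j}\,|J_0(Y_0)\cap J_j(Y_j)|.\tag{5.2}$$

*Step* 2. Multiply (5.2) by $\psi(Y_0)$, where $\psi(y)=e^{y/y_*}$, and apply Lemma 5.1 to each term. The first integrals in (5.1) sum to

$$\sigma_0\int_0^{Y_0}\big(y\psi'(y)\bar H(y)+\psi(y)H(y,\sigma_0y)\big)dy.$$

For the second integrals, (2.3) gives

$$\begin{aligned}\mathbf E^0\sum_{j\ne0}\ell_{0j}\int_0^{Y_j}\psi(y)\alpha_{j0}(y)\,dy&=\mathbf E^0\sum_{j\ne0}\ell_{j0}\int_0^{Y_0}\psi(y)\alpha_{0j}(y)\,dy\\&=\mathbf E^0\Big[\sigma_0\int_0^{Y_0}\psi(y)H^*(y,\sigma_0y)\,dy\Big].\end{aligned}$$

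Therefore

$$\begin{aligned}&\mathbf E^0[\sigma_0\psi(Y_0)(Y_0^2-BY_0)]\\&\qquad\le\mathbf E^0\Big[\sigma_0\int_0^{Y_0}\Big(y\psi'(y)\bar H(y)+\psi(y)\big(H(y,\sigma_0y)+H^*(y,\sigma_0y)\big)\Big)dy\Big].\end{aligned}\tag{5.3}$$

The network now enters the right side only through the upper limit $Y_0$.

*Step* 3. Bound each of the three interference terms $F$ in (5.3) by

$$(1-\varepsilon/2)y+(F-(1-\varepsilon/2)y)^+.$$

Since $y^2\psi'+2y\psi=(y^2\psi)'$, the linear parts contribute $(1-\varepsilon/2)\mathbf E^0[\sigma_0\psi(Y_0)Y_0^2]$. This is finite because $Y_0\le n$. For the positive parts, extend the integral to $(0,\infty)$ and apply Lemma 3.2. They contribute at most

$$\frac{4Bm}{e\varepsilon}\int_0^\infty\Big(\frac y{y_*}+2\Big)e^{-y/y_*}\,dy=\frac{12Bmy_*}{e\varepsilon}.$$

Put $U=Y_0/y_*$. Subtracting the finite term and dividing by $\varepsilon y_*^2/2$ yields

$$\mathbf E^0[\sigma_0e^UU(U-\varepsilon/16)]\le\frac{3m}{4e}.$$

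For every $u\ge0$,

$$e^u\le3+2e^uu(u-1/16).$$

Indeed, for $u\ge1$ we have $2u(u-1/16)\ge1$, and for $u<1$ the right side is at least $3-2e/1024>e$. Since $\varepsilon\le1$, it follows that $\mathbf E^0[\sigma_0e^U]\le3m+3m/(2e)<4m$. □

5.3. *The stationary regime.*

PROOF OF THEOREM 4.1(i). Let $n\to\infty$ in Lemma 5.2. Monotone convergence gives the first bound in (4.1). In particular $\tau_0<\infty$ almost surely under $\mathbf P^0$, so by the Mecke formula all sojourn times are finite almost surely.

Jensen's inequality for the probability measure $m^{-1}\sigma_0\,d\mathbf P^0$ gives

$$\mathbf E^0\tau_0\le my_*\ln4\le45Bm/\varepsilon^2.$$

With (2.2) and $\lambda m=\rho/a$, this is the second bound in (4.1). Stationarity holds because the construction commutes with translations.

The measure $\mathcal Z^0(t)$ has the law of $\mathcal Z^{-t}(0)$, and $Z^{-t}(0,A)\le Z(0,A)$. This proves stability. Finally, let $A$ be bounded. By Lemma 2.3(iii), for large $t$ the links counted by $Z^{-t}(0,A)$ are exactly the finitely many links counted by $Z(0,A)$, and their residual sizes converge. So $\langle f,\mathcal Z^{-t}(0)\rangle\to\langle f,\mathcal Z(0)\rangle$ almost surely. □

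5.4. *Coupling on the torus.*

PROOF OF THEOREM 4.1(ii). Suppose there are $N$ initial links. The function $\hat r(w,I)=r(w,I+NB)$ is a rate function with constant $(N+1)B$, and the load $\rho$ does not depend on this constant. Let $\hat\tau$ be the network fed by $\Phi$ with rate function $\hat r$, and let $\hat Z(t)$ be its total population. By part (i), $\hat Z(t)$ is almost surely finite for each $t$. As a time-covariant function of a Poisson process, $\hat Z$ is stationary and ergodic.

Choose $n$ and $v$ so that, with positive probability, $\hat Z(0)\le n$ and all residual sizes at time zero are at most $v$. By Lemma 2.3(iv), this event is independent of the later arrivals. If no link arrives in $(0,(N+n+1)Bv]$, then (2.1) shows that the network empties during that interval. Hence $\mathbf P(\hat Z(0)=0)>0$. By the ergodic theorem, the set $\mathcal E=\{t\ge0:\hat Z(t)=0\}$ almost surely has infinite measure.

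Give the initial links infinite sojourn times, and give the links of $\Phi_0$ the sojourn times $\hat\tau$. This family $\tau'$ satisfies $\Gamma(\tau')\le\tau'$ for the original rate function, since the initial links contribute at most $NB$ to any interference. So by Lemma 2.3(ii), at times in $\mathcal E$ the network with the given initial state contains only initial links. Each of them then transmits at rate at least $1/((N+1)B)$, so all of them eventually leave.

Similarly $\tau(\Phi)\le\hat\tau$. At a sufficiently late time in $\mathcal E$, both the given network and the stationary one are therefore empty. They agree from then on by Lemma 2.3(v). The remaining assertions follow from the coupling inequality. □

5.5. *An amplified profile.* For the rest of Section 5, suppose that $\rho>1$ and that (S) holds. Choose $L<\infty$ so that the function

$$k(x)=\lambda\int\sigma1\{\sigma\le L\}\,\ell(x-w)\,\vartheta(dw,d\sigma)$$

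has integral greater than one. This function is even and bounded by $\lambda mB$.

LEMMA 5.3. *There are constants $\Lambda>1$ and $\delta>0$, a bounded Borel set $D$ with $|D|>0$, and a Borel function $h:D\to[\delta,1]$ such that*

$$\int_Dk(x-z)h(z)\,dz\ge\Lambda h(x)\qquad\text{for all }x\in D.\tag{5.4}$$

PROOF. Let $Q$ be the whole torus, or a cube large enough that

$$\int_Q\int_Qk(x-z)\,dx\,dz>|Q|.$$

The operator on $L^2(Q)$ with kernel $k(x-z)$ is symmetric and Hilbert–Schmidt. It therefore has an eigenvalue $\Lambda_0>1$. Take a version $\varphi$ of a corresponding eigenfunction that satisfies the eigenvalue equation everywhere on $Q$. It is bounded because $k$ is bounded. The function $h=|\varphi|/\sup|\varphi|$ satisfies $\int_Qk(x-z)h(z)\,dz\ge\Lambda_0h(x)$ on $Q$.

Let $D=\{x\in Q:h(x)\ge\delta\}$. For $x\in D$, the integral over $Q\setminus D$ is at most

$$\lambda mB\,\delta\,|\{0<h<\delta\}|\le\lambda mB\,|\{0<h<\delta\}|\,h(x).$$

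Since $|\{0<h<\delta\}|\to0$ as $\delta\to0$, any sufficiently small $\delta$ will do. □

5.6. *Growth in overload.*

PROOF OF THEOREM 4.1(iii). Translate $D$ and $h$ so that $|A\cap D|>0$. This is possible because $\int|A\cap(D+z)|\,dz=|A||D|>0$. Choose $\kappa\in(0,1/L)$ so small that

$$(1-\kappa L)\Lambda=1+2\eta\qquad\text{with }\eta>0.$$

We show that, with positive probability, the interference at each receiver $x\in D$ stays above $\kappa t\,h(x)$ forever. Steps 1 and 2 define the favorable events, Step 3 proves the lower bound on them, and Step 4 is a zero–one law.

*Step* 1. For an integer $u\ge1$, let $\mathcal C_u$ be the set of links $j\in\Phi$ such that

$$x_j\in D,\qquad\sigma_j\le L,\qquad u+1-(1-\kappa L)\kappa u\,h(x_j)\sigma_j<t_j\le u.$$

These links would be present throughout $[u,u+1)$ in a reference system with slowdown $(1-\kappa L)\kappa u\,h(x)$ at location $x$. Each $j\in\mathcal C_u$ has $t_j>(1-\kappa L)u>0$, and hence

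$$t-t_j<\kappa t_jh(x_j)\sigma_j\qquad\text{for }t\in[u,u+1).\tag{5.5}$$

For $x\in D$, (5.4) gives

$$\mathbf E\sum_{j\in\mathcal C_u}\ell(x-x_j-w_j)\ge(1+2\eta)\kappa u\,h(x)-\lambda a.$$

Since $h\ge\delta$, the right side exceeds $(1+\eta)\kappa(u+1)h(x)$ for all large $u$, uniformly in $x\in D$.

Call a pair $(i,u)$ *bad* if $i\in\Phi$, $x_i\in D$, $0\le t_i<u+1$ and

$$\sum_{j\in\mathcal C_u\setminus\{i\}}\ell_{ij}<\kappa(u+1)h(x_i).$$

By the Mecke formula and (1.2), there is a $c>0$ such that, for each large $u$, the expected number of bad pairs $(i,u)$ is at most $\lambda|D|(u+1)e^{-cu}$. Fix an integer $T\ge1$ so that the event $\Omega_1$ that no pair with $u\ge T$ is bad has probability greater than $1/2$. This event depends only on $\Phi_0$.

The number of $j\in\mathcal C_u$ with $x_j\in A$ is Poisson, with mean at least $2\kappa_Au$ for some $\kappa_A>0$ and all large $u$. By (1.2) and the Borel–Cantelli lemma, almost surely

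$$\#\{j\in\mathcal C_u:x_j\in A\}\ge\kappa_Au\qquad\text{for all large }u.\tag{5.6}$$

*Step* 2. Put $\sigma_*=\delta/(2\lambda a)$ and $t_*=\sigma_*/(2\sup r)$. Call $j\in\Phi$ a *seed* if $x_j\in D$, $-t_*\le t_j<0$ and $\sigma_j\ge\sigma_*$. For $x\in D$, (5.4) implies $\int_Dk(x-z)\,dz\ge\delta$. Sizes below $\sigma_*$ contribute at most $\lambda a\sigma_*=\delta/2$ to this integral. Consequently,

$$\mathbf E\sum_{\text{seeds }j}\ell(x-x_j-w_j)\ge2c_1,\qquad\text{where }c_1=t_*\delta/(4L).$$

Let $\mathbf P_N$ be the law of the Poisson input whose intensity is multiplied by $N$ on $\{-t_*\le t<0,\ x\in D\}$. This region has finite intensity, so $\mathbf P_N$ is equivalent to $\mathbf P$. Also $\mathbf P_N(\Omega_1)=\mathbf P(\Omega_1)$.

Let $\Omega_2$ be the event that every link $i$ with $x_i\in D$ and $-t_*\le t_i<T$ satisfies

$$\sum_{\text{seeds }j\ne i}\ell_{ij}\ge c_1N.$$

By the Mecke formula and (1.2),

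$$\mathbf P_N(\Omega_2^c)\le\lambda|D|(Nt_*+T)e^{-c_1N/(4B)}.$$

Fix $N$ so large that this bound is below $1/2$ and $c_1N\ge\max\{\kappa T,2T/\sigma_*\}$. Then $\mathbf P_N(\Omega_1\cap\Omega_2)>0$, and hence $\mathbf P(\Omega_1\cap\Omega_2)>0$.

*Step* 3. Work on $\Omega_1\cap\Omega_2$, in the network fed only by the links with $x_i\in D$ and $t_i\ge-t_*$. Finitely many of these arrive in any bounded time interval. We claim that

$$I_i(t)\ge\kappa(\lfloor t\rfloor+1)h(x_i)\qquad\text{whenever }0\le t_i\le t.\tag{5.7}$$

At time zero, each seed has residual size at least $\sigma_*/2$. From then until the first departure of a seed, each seed transmits at rate at most $1/(c_1N)$, by (2.1). So all seeds are present throughout $[0,T)$. Since $c_1N\ge\kappa T$ and $h\le1$, (5.7) holds for $t<T$.

Both sides of (5.7) are right continuous step functions of $t$. If (5.7) ever fails, there is therefore a first time $t\ge T$ at which it fails for some $i$. Let $u=\lfloor t\rfloor$. For $j\in\mathcal C_u$ and $s\in[t_j,t)$ we have $I_j(s)\ge\kappa t_jh(x_j)$. By (2.1) and (5.5),

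$$S_j(t)\le\frac{t-t_j}{\kappa t_jh(x_j)}<\sigma_j.\tag{5.8}$$

Thus all links of $\mathcal C_u$ are present at time $t$. Since $(i,u)$ is not bad, (5.7) holds for $i$ at time $t$. This contradiction proves the claim.

It follows that (5.8) holds for every $t\ge T$ and $j\in\mathcal C_{\lfloor t\rfloor}$. By (5.6) and Lemma 2.3(ii),

$$\liminf_{t\to\infty}Z^{-t_*}(t,A)/t\ge\kappa_A\qquad\text{a.s. on }\Omega_1\cap\Omega_2.$$

*Step* 4. Let $E_s$ be the event that $\liminf_{t\to\infty}Z^s(t,A)/t\ge\kappa_A$. By stationarity of the input, $\mathbf P(E_s)$ does not depend on $s$, and it is positive by Step 3. By Lemma 2.3(ii), the events $E_s$ decrease in $s$. They are therefore equal up to null sets. Since $E_s$ depends only on $\Phi_s$, Kolmogorov's zero–one law gives $\mathbf P(E_0)=1$. □

**6. The critical lattice network with exponential file sizes.** We now treat the boundary case of the model of [10]. The proof is a truncated form of the quadratic identity used there. The truncation removes the need for moment assumptions.

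THEOREM 6.1. *In Example 2, suppose that file sizes are exponential and $\rho=1$. Then $Z^0(t,\{0\})\to\infty$ in probability. Consequently, the network of Example 2 with exponential file sizes is stable if and only if $\rho<1$.*

PROOF. Let $X_x=Z(0,\{x\})\in\{0,1,\dots,\infty\}$. The law of $X$ is translation invariant. Since $Z^0(t,\{0\})$ has the law of $Z^{-t}(0,\{0\})$, which increases to $X_0$, it suffices to show that $X_0=\infty$ almost surely.

Fix an integer $K\ge1$ and put $g(n)=n\wedge K$. Define

$$d_x=\frac{X_x}{m\sum_z\ell(x-z)X_z}\quad\text{if }1\le X_x\le K,\qquad d_x=0\quad\text{otherwise}.$$

Then $d_x\le1/(m\ell(0))$. Let $F$ be a function of finitely many of the variables $g(X_x)$. We claim that

$$\mathbf E\sum_x\Big(\lambda\big(F(X+e_x)-F(X)\big)+d_x\big(F(X-e_x)-F(X)\big)\Big)=0,\tag{6.1}$$

where $e_x$ is the unit vector at $x$. To see this, use only the links that arrive after time $-n$ in the cube $[-n,n]^d$. Their counts form a Markov chain with bounded rates. Apply Dynkin's formula to $F$ on the time interval $[0,1]$ and let $n\to\infty$. The counts increase to those of $\mathcal Z$ by Lemma 2.3(iii), and the rates $d_x$ converge. Bounded convergence and stationarity give (6.1).

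For $z\in\mathbb Z^d$, set

$$u_z=\mathbf E\big[(\lambda1\{X_0<K\}-d_0)\,g(X_z)\big].$$

For $z\ne0$, (6.1) with $F=g(X_0)g(X_z)$ and translation invariance give $u_z+u_{-z}=0$. The choice $F=g(X_0)(g(X_0)+1)/2$ gives $u_0=-\lambda\mathbf P(X_0<K)$. Since $\ell$ is even,

$$\sum_z\ell(z)u_z=-\lambda\ell(0)\mathbf P(X_0<K).\tag{6.2}$$

We next bound the left side from below. Translation invariance gives

$$\begin{aligned}&\mathbf E\big[1\{X_0<K\}\big(g(X_z)+g(X_{-z})-2g(X_0)\big)\big]\\&\qquad=\mathbf E\big[(1\{X_0<K\}-1\{X_z<K\})(g(X_z)-g(X_0))\big]\ge0.\end{aligned}$$

Also $d_0\sum_z\ell(z)g(X_z)\le m^{-1}X_01\{X_0\le K\}$. Since $\lambda a=m^{-1}$,

$$\sum_z\ell(z)u_z\ge\lambda a\,\mathbf E[X_0;X_0<K]-m^{-1}\mathbf E[X_0;X_0\le K]=-m^{-1}K\,\mathbf P(X_0=K).$$

Comparing with (6.2), we obtain

$$\mathbf P(X_0=K)\ge\frac{\lambda m\ell(0)}K\,\mathbf P(X_0<K)\qquad\text{for all }K\ge1.$$

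The left side is summable in $K$. The right side is summable only if $\mathbf P(X_0<\infty)=0$. This proves the first assertion, and the second follows from it and Theorem 4.1. □

## APPENDIX

PROOF OF LEMMA 2.3. The map $\Gamma$ is nondecreasing because $r$ is nonincreasing in the interference. It is also continuous along increasing sequences. To see this, let $\tau^{(n)}\uparrow\tau$. Then the interferences increase pointwise to their limit, and by bounded convergence $S_i^{(n)}(t)\downarrow S_i(t)$. Let $u=\lim_n\Gamma_i(\tau^{(n)})$, so that $u\le\Gamma_i(\tau)$. If $u<\infty$, then $S_i^{(n)}(t_i+u)\ge\sigma_i$ for all $n$. Hence $S_i(t_i+u)\ge\sigma_i$, and $\Gamma_i(\tau)\le u$.

(i) By induction, $\tau^{n-1}\le\tau^n$. Thus $\tau^n\le\Gamma(\tau^{n-1})\le\Gamma(\tau^n)$. By the continuity just proved, the limit is a fixed point of $\Gamma$.

(ii) If $\Gamma(\tau')\le\tau'$, induction gives $\tau^n\le\tau'$ for all $n$. The restriction to $\omega$ of a solution for $\omega'$ satisfies $\Gamma(\tau')\le\tau'$, because deleting links reduces interference.

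(iii) Extend $\tau(\omega_n)$ by zero to $\omega$. By (ii), these families increase to some $\tau'\le\tau(\omega)$. For $i\in\omega_n$ we have $\tau_i(\omega_n)=\Gamma_i(\tau(\omega_n))$. Letting $n\to\infty$ shows that $\tau'$ is a solution, so $\tau'=\tau(\omega)$ by (ii). Convergence of the services was shown above.

(iv) Link $i$ is present at time $s$ under $\tau^n$ exactly when $t_i\le s<t_i+n\sigma_i$ and $S_i(s)<\sigma_i$, with $S_i$ computed from $\tau^{n-1}$. By induction on $n$, presence at times $s\le t$ depends only on the links that arrive by time $t$. This property passes to the limit, and presence up to time $t$ determines the descriptor at time $t$.

(v) For any solution, the set of links present is a right continuous step function of time. If two solutions differ, there is a first time $t$ at which these sets differ. The interferences agree before $t$, so the services $S_i(t)$ agree. But in any solution, $i$ is present at $t$ exactly when $t_i\le t$ and $S_i(t)<\sigma_i$. This is a contradiction. □

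## REFERENCES

[1] BANERJEE, S. and SANKARARAMAN, A. (2021). Ergodicity and steady state analysis for interference queueing networks. *Contemp. Math.* **774**. Amer. Math. Soc., Providence, RI.

[2] BONALD, T. and PROUTIÈRE, A. (2003). Insensitive bandwidth sharing in data networks. *Queueing Syst.* **44** 69–100.

[3] FU, Y. and WILLIAMS, R. J. (2020). Stability of a subcritical fluid model for fair bandwidth sharing with general file size distributions. *Stoch. Syst.* **10** 251–273.

[4] GROMOLL, H. C. and WILLIAMS, R. J. (2009). Fluid limits for networks with bandwidth sharing and general document size distributions. *Ann. Appl. Probab.* **19** 243–280.

[5] LAST, G. and PENROSE, M. (2018). *Lectures on the Poisson Process.* Cambridge Univ. Press.

[6] LORENTZ, G. G. (1953). An inequality for rearrangements. *Amer. Math. Monthly* **60** 176–179.

[7] LOYNES, R. M. (1962). The stability of a queue with non-independent inter-arrival and service times. *Proc. Cambridge Philos. Soc.* **58** 497–520.

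[8] PAGANINI, F., TANG, A., FERRAGUT, A. and ANDREW, L. L. H. (2012). Network stability under alpha fair bandwidth allocation with general file size distribution. *IEEE Trans. Automat. Control* **57** 579–591.

[9] SANKARARAMAN, A. and BACCELLI, F. (2017). Spatial birth–death wireless networks. *IEEE Trans. Inform. Theory* **63** 3964–3982.

[10] SANKARARAMAN, A., BACCELLI, F. and FOSS, S. (2019). Interference queueing networks on grids. *Ann. Appl. Probab.* **29** 2929–2987.

[11] SHNEER, S. and STOLYAR, A. (2020). Stability and moment bounds under utility-maximising service allocations: Finite and infinite networks. *Adv. in Appl. Probab.* **52** 463–490.
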